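\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ev}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A short derivation of the time dependent Gross--Pitaevskii equation for potentials with an attractive part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeblick and Pickl showed that Bose--Einstein condensation persists in the Gross--Pitaevskii regime when the interaction has a repulsive core and a small attractive part. We give a short, self-contained proof of their theorem, including time dependent external fields, $H^2$ condensates and the statement on uniformity in time. The Gr\"onwall functional involves only the energy and the one particle density matrix. The operator inequality of Yin, which is needed to handle the attraction, is proved by counting pairs.
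\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{JP}. That theorem concerns $N$ bosons whose normalized, symmetric wave function solves $i\partial_t\Psi_t=H\Psi_t$, where
\[
H=\sum_{j=1}^N\big(-\Delta_j+A_t(x_j)\big)+\sum_{j<k}V_N(x_j-x_k),\qquad V_N(x)=N^2V(Nx),\quad x\in\R^3 .
\]
Let $\gamma_t=\Tr_{2,\dots,N}|\Psi_t\rangle\langle\Psi_t|$ be the one particle density matrix, let $a$ be the scattering length of $\frac12V$, and put $g=8\pi a$. The claim is that $\gamma_t$ stays close to $|\phi_t\rangle\langle\phi_t|$, where $\phi_t$ solves the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\partial_t\phi_t=h_t\phi_t,\qquad h_t=-\Delta+A_t+g|\phi_t|^2 .
\end{equation}

For $V\ge0$ and $A=0$ this is due to Erd\H{o}s, Schlein and Yau \cite{ESY}, who used the BBGKY hierarchy. Quantitative proofs were found by Pickl \cite{P}, with weighted counting operators, and in \cite{BOS,BS}, with Bogoliubov transformations. The shortest earlier proof we know is that of Brennecke and Kroschinsky \cite{BK}, whose scheme was recently extended to three-body forces \cite{TV}. It uses renormalized field and number operators on Fock space and yields the optimal rate. It assumes $V\ge0$, an $H^4$ condensate and no external field during the evolution.

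Potentials with an attractive part were treated by Lee \cite{Lee} and Yin \cite{Yin} at the level of the ground state energy. Jeblick and Pickl combined an operator inequality from \cite{Yin} with the whole of \cite{P}. Their proof therefore involves two successive corrections of a weighted counting functional, six families of error terms and an auxiliary scattering problem.

We apply Gr\"onwall's lemma to a regularization of the relative energy
\begin{equation}\label{relative}
\cE(\Psi_t)-\cE^{GP}(\phi_t)-2\Re\big\langle (h_t+\Lambda)\phi_t,\ \big(\gamma_t-|\phi_t\rangle\langle\phi_t|\big)\phi_t\big\rangle ,
\end{equation}
where $\cE$ and $\cE^{GP}$ are the energies per particle and $\Lambda$ is a constant. This functional contains no weights and no correlations. Three observations make it sufficient.
\begin{itemize}
\item One counting argument gives Yin's inequality and also shows that, at bounded energy per particle, close pairs are very unlikely.
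\item For this reason alone, $V_N$ may be replaced by a softer potential under a time integral. This takes a single commutator and does not use condensation, so the errors need not be compared with the Gr\"onwall functional.
\item What remains is the fluctuation of the softened mean field. One variance estimate for it controls both the growth and the coercivity of \eqref{relative}.
\end{itemize}
No result on many-body systems is quoted. Beyond the inequalities of Hardy and Sobolev we use one Strichartz estimate for $e^{it\Delta}$ on $\R^3$, and even that can be avoided (Remark \ref{noKT}). We do not obtain the optimal rate of \cite{BS,BK}.

Several ideas are borrowed. The following come from \cite{P}: the projections $p,q$, the use of the energy difference, the softening of $V_N$ by a commutator with the scattering state, and the restriction to configurations without pairs closer than about $N^{-26/27}$. Up to a multiple of the number of excitations, $N$ times \eqref{relative} is the expectation of the operator $\mathcal H_N$ of \cite{BK}, which goes back to \cite{BS} and is there supplemented by correlation terms. Lemma \ref{stable} is a form of Yin's inequality, and its proof keeps his distinction between crowded and sparse cubes. The lower bound on the energy plays the role of Dyson's lemma \cite{Dyson} and uses an oscillating test function as in homogenization \cite{CM}. Measuring density fluctuations in a Coulomb norm is familiar from the modulated energy method \cite{Serfaty}.

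\section{Main Result}

We write $\|\cdot\|$ for $L^2$ norms and operator norms, $\langle\cdot,\cdot\rangle$ and $\ev{\cdot,\cdot}$ for the scalar products of $L^2(\R^3)$ and $L^2(\R^{3N})$, and $B_r(x)$ for open balls. The energies are
\[
\cE(\Psi)=N^{-1}\ev{\Psi,H\Psi},\qquad
\cE^{GP}(\phi)=\big\langle\phi,(-\Delta+A_t+\tfrac g2|\phi|^2)\phi\big\rangle .
\]
The scattering state $f$ and the scattering length are defined by
\[
(-\Delta+\tfrac12V)f=0,\qquad \lim_{|x|\to\infty}f(x)=1,\qquad 8\pi a=\int Vf .
\]

\begin{definition}
Tile $\R^3$ by cubes of side $b_1/\sqrt3$. Then $n(b_1,b_2)$ is the largest number of cubes that a ball of radius $b_2$ can meet.
\end{definition}

\begin{assumption}\label{ass}
The potential $V$ is bounded, radial and zero outside $B_R(0)$. Its positive and negative parts are $V^+$ and $V^-$. There are $\lambda^+>0$ and $0<r_1\le R$ such that, with $n_1=n(r_1,R)$ and $\lambda^-=\|V^-\|_\infty$:
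\begin{enumerate}
\item $V\ge\lambda^+$ on $B_{r_1}(0)$, and $\lambda^+\ge8n_1\lambda^-$.
\item Every $\psi\in C^1(\R^3)$ with $\psi=1$ on $\{|x|=R\}$ satisfies
\begin{equation}\label{assb}
\int_{B_R(0)}|\nabla\psi|^2+n_1(2V^+-4V^-)|\psi|^2\ge0 .
\end{equation}
\end{enumerate}
\end{assumption}

\begin{remark}
Every potential admitted in \cite{JP} satisfies Assumption \ref{ass}. There one requires $\lambda^+>8n(r_1,3R)\lambda^-$, the stronger form of \eqref{assb} with $n_1/(1-\epsilon)$ in place of $n_1$, and that $V$ changes sign only once.
\end{remark}

\begin{theorem}\label{main}
Let $V$ satisfy Assumption \ref{ass}. Let $A_t=A_0+\int_0^t\dot A_s\,ds$ be real, with $A_0\in L^\infty$ and $\|\dot A_t\|_\infty$ locally integrable. Let $\phi_t$ be a normalized solution of \eqref{GP} that is bounded in $H^2(\R^3)$ on bounded time intervals. Let $\Psi_0\in H^2(\R^{3N})$ be symmetric and normalized, with
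\[
\lim_{N\to\infty}\Tr\big|\gamma_0-|\phi_0\rangle\langle\phi_0|\big|=0,\qquad
\lim_{N\to\infty}\cE(\Psi_0)=\cE^{GP}(\phi_0).
\]
\begin{enumerate}
\item For every $T>0$, uniformly in $t\in[0,T]$,
\begin{equation}\label{conv}
\lim_{N\to\infty}\Tr\big|\gamma_t-|\phi_t\rangle\langle\phi_t|\big|=0 .
\end{equation}
\item If $\int_0^\infty(\|\phi_s\|_\infty+\|\dot A_s\|_\infty)\,ds<\infty$, then \eqref{conv} is uniform in $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite{JP} the regularity hypotheses are written as $A_t,\dot A_t\in L^\infty$ and $\phi_t\in H^2$. We have spelled out the local control in time, which the Gr\"onwall argument there uses as well.
\item Part (b) of the theorem in \cite{JP} also assumes that a local $L^6$ norm of $\nabla\phi_s$ is integrable in time. We do not need this.
\item The proof gives a polynomial rate on bounded time intervals, see Remark \ref{rate}.
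\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{main}}

Fix $T$, let $t\in[0,T]$, take $N$ large and drop the index $t$. We shall use test functions $\eta,\xi\in H^2(\R^3)$. Constants $C$ do not depend on $N$, $t$ or the test functions. The symbols $O(\cdot)$ and $o(1)$ refer to $N\to\infty$. They are uniform in $t$ and for test functions in bounded subsets of $H^2$. Recall that $H^2(\R^3)$ embeds into the bounded, $\frac12$-H\"older continuous functions.

One particle operators and functions act on $x_1$ unless they carry another index. We write $Y=(x_2,\dots,x_N)$ and $\ev{X}=\ev{\Psi,X\Psi}$.

\begin{definition}
Let $p=|\phi\rangle\langle\phi|$, $q=1-p$ and $\alpha=\ev{q}$. For a one particle operator $X$ and $\eta\in L^2(\R^3)$ put
\begin{gather*}
\delta[X]=\ev{X}-\langle\phi,X\phi\rangle,\qquad
\Gamma_\eta=|\eta\rangle\langle\phi|+|\phi\rangle\langle\eta|,\\
\beta(\eta)=\delta[\Gamma_\eta]=2\Re\langle\eta,(\gamma-p)\phi\rangle .
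\end{gather*}
\end{definition}

Splitting $\gamma-p$ into its four blocks gives $\Tr|\gamma-p|\le2\alpha+2\sqrt\alpha$, so our task is to bound $\alpha$. Note that $\beta(\phi)=-2\alpha$. For a real function $F$ we have $F-\Gamma_{F\phi}=qFq-pFp$, and hence
\begin{equation}\label{quad}
\delta[F]-\beta(F\phi)=\ev{qFq}+\alpha\langle\phi,F\phi\rangle .
\end{equation}

\begin{definition}
Let $\ell=N^{-26/27}$. Fix a real, radial $\zeta\in C_c^\infty(B_1(0))$ with $\zeta=1$ on $B_{1/2}(0)$, and set
\[
w(x)=\big(1-f(Nx)\big)\zeta(x/\ell),\qquad U=2a\,\Delta\frac{\zeta-1}{|x|},\qquad U_\ell(x)=\ell^{-3}U(x/\ell).
\]
With $V_{ij}=V_N(x_i-x_j)$ and $w_{ij}=w(x_i-x_j)$, define
\[
\cV=\sum_{j\ge2}V_{1j},\quad S=\sum_{j\ge2}w_{1j},\quad
\cU=\frac1N\sum_{j\ge2}U_\ell(x_1-x_j),\quad Z=\cU-g|\phi(x_1)|^2 .
\]
Let $\chi_{ij}$ be the indicator function of $\{|x_i-x_j|<2\ell\}$. Let $\theta_i$ be the indicator function of the event that $\chi_{jk}=1$ for two distinct indices $j,k\ne i$. It does not depend on $x_i$. Finally put
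\[
v=(1-\theta_1)(q+Sp)\Psi,\qquad D=\|v\|^2+\|\nabla_1v\|^2 .
\]
We call $\Theta\in L^2(\R^{3N})$ \emph{negligible} if $\|\Theta\|=o(1)$ and $\|\nabla_1\Theta\|\le C$.
\end{definition}

Thus $Z$ is the fluctuation of the softened mean field, and $v$ is $q\Psi$ with the short range correlations removed. We first show that five conditions imply convergence. They are verified in the subsections below.

\begin{lemma}\label{criterion}
Suppose that the following hold on $[0,T]$.
\begin{enumerate}
\item The kinetic and potential energies are bounded:
\begin{equation}\label{c1}
\|\nabla_1\Psi\|^2+N\ev{|V_{12}|}\le C .
\end{equation}
\item The vector $v$ approximates $q\Psi$:
\begin{equation}\label{c2}
q\Psi-v\ \text{ is negligible.}
\end{equation}
\item For every path $\eta_t$ that is bounded in $H^2$ and absolutely continuous in $L^2$,
\begin{equation}\label{c3}
\int_0^t\ev{(\cV-\cU)\Gamma_\eta}\,ds=o(1).
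\end{equation}
\item For $b=|\eta\rangle\langle\xi|$ with $\eta,\xi\in H^2$,
\begin{equation}\label{c4}
\big|\ev{Zb}-g\langle\xi,\phi\rangle\,\delta[\bar\phi\eta]\big|\le C\|\xi\|\big(\|\eta\|+\|\eta\|_6\big)D+o(1).
\end{equation}
\item For some constant $\Lambda$,
\begin{equation}\label{c5}
\cE(\Psi)-\cE^{GP}(\phi)-\beta(h\phi+\Lambda\phi)\ge\tfrac12D-o(1).
\end{equation}
\end{enumerate}
Then $\alpha=o(1)$.
\end{lemma}

\begin{proof}
By \eqref{c1} and \eqref{c2} we have $D\le C$ and $\alpha=\|v\|^2+o(1)$. Since $\|\nabla\gamma\phi\|\le\|\nabla_1\Psi\|$, we also have
\begin{equation}\label{betabound}
|\beta(\eta)|\le C\|\eta\|_{H^{-1}} .
\end{equation}

\emph{Step 1: the time derivative.} For a path $\eta$ as in (c), let $M=\cE(\Psi)-\cE^{GP}(\phi)-\beta(\eta)$. The two equations of motion give
\begin{equation}\label{Mdot}
\dot M=\delta[\dot A]-\beta(\dot\eta+ih\eta)+2\Im\ev{(\cV-g|\phi|^2)\Gamma_\eta}.
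\end{equation}
After integration in time, \eqref{c3} lets us replace $\cV-g|\phi|^2$ by $Z$. Applying \eqref{c4} to both terms of $\Gamma_\eta$, we find
\[
\big|2\Im\ev{Z\Gamma_\eta}-\delta[F_\eta]\big|\le C(\|\eta\|+\|\eta\|_6)D+o(1),
\qquad F_\eta:=2g\Im(\bar\phi\,q\eta).
\]
Put $F=\dot A+F_\eta$ and $\omega=\dot\eta+ih\eta-F\phi$. The terms left in \eqref{Mdot} are then $\delta[F]-\beta(F\phi)-\beta(\omega)$. We have $\|F_\eta\|_\infty=O(1)$ and $\|F_\eta\|_2\le C\|\eta\|$. So \eqref{c2} and Sobolev's inequality in $x_1$ give
\[
|\ev{qF_\eta q}|\le|\ev{v,F_\eta v}|+o(1)\le C\|\eta\|D+o(1).
\]
With \eqref{quad} and \eqref{betabound} we conclude that
\begin{equation}\label{Mint}
M(t)\le M(0)+C\int_0^t\Big[\big(\|\dot A\|_\infty+\|\eta\|+\|\eta\|_6\big)D+\|\omega\|_{H^{-1}}\Big]ds+o(1).
\end{equation}

\emph{Step 2: the test function.} Equation \eqref{GP} gives $\dot h=\dot A+F_{h\phi}$, so the choice $\eta=(h+\Lambda)\phi$ would make $\omega$ vanish. As this function is only in $L^2$, we take instead
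\[
\eta=Jh\phi+\Lambda\phi,\qquad J=(1+\kappa h)^{-1},
\]
with $\kappa>0$ small. Constants $C$ will not depend on $\kappa$. Since $h+\Delta$ is bounded and $1-J=\kappa hJ$, the spectral theorem gives
\begin{gather*}
\|\eta\|+\|J\phi\|_{H^2}+\kappa\|\eta\|_{H^2}\le C,\qquad \|(1-J)\phi\|_{H^1}\le C\sqrt\kappa,\\
\|(1-J)\psi\|_{H^{-1}}\le C\sqrt\kappa\,\|\psi\|\quad\text{for }\psi\in L^2 .
\end{gather*}
Because $\|F_{h\phi}\|_2\le C$, the operator $\dot h$ maps $H^2\to L^2$ and $H^1\to H^{-1}$ with norm at most $C(1+\|\dot A\|_\infty)$. From $Jh=\kappa^{-1}(1-J)$ and $\dot J=-\kappa J\dot hJ$ we see that $\eta$ is absolutely continuous in $L^2$, with
\begin{equation}\label{etaeq}
\dot\eta+ih\eta=J\dot hJ\phi .
\end{equation}
Therefore
\[
\omega=(J-1)\dot hJ\phi+\dot h(J-1)\phi+F_{(1-J)h\phi}\,\phi .
\]
The projection $q$ and multiplication by $\phi$ or $\bar\phi$ are bounded on $H^1$, and so on $H^{-1}$. It follows that $\|\omega\|_{H^{-1}}\le C\sqrt\kappa\,(1+\|\dot A\|_\infty)$.

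By \eqref{etaeq}, $i\dot\eta+\Delta\eta$ is bounded in $L^1([0,T];L^2)$ uniformly in $\kappa$. Duhamel's formula and the Strichartz estimate \cite{KT}
\begin{equation}\label{strichartz}
\|e^{it\Delta}\psi\|_{L^2(\R;L^6(\R^3))}\le C\|\psi\|
\end{equation}
now give $\int_0^T\|\eta\|_6\,ds\le C$.

\emph{Step 3: conclusion.} By \eqref{c5} and \eqref{betabound}, $M\ge\frac12D-C\sqrt\kappa-o(1)$. Inserting this in \eqref{Mint} and using Gr\"onwall's lemma, we get
\begin{equation}\label{final}
\sup_{t\le T}D\le C\Big(|\cE(\Psi_0)-\cE^{GP}(\phi_0)|+\Tr\big|\gamma_0-|\phi_0\rangle\langle\phi_0|\big|+\sqrt\kappa\Big)+o(1).
\end{equation}
Let first $N\to\infty$ and then $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions \eqref{c1}--\eqref{c5} are proved below, so (a) follows from Lemma \ref{criterion}.

In case (b), $\|A_t\|_\infty$ and both energies are bounded on $[0,\infty)$. Hence \eqref{c1} holds for all times with one constant (see Section \ref{secapriori}). Also $\|\phi_t\|_{H^1}$ is bounded, since $a\ge0$ by Lemma \ref{scatt}. From $\|V_N\|_1=\|V\|_1/N$ we obtain
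\begin{equation}\label{Vb}
\big\|\,|V_{12}|^{1/2}\,|\eta\rangle\langle\xi|\,\big\|\le CN^{-1/2}\|\eta\|_\infty\|\xi\| .
\end{equation}
Together with \eqref{c1} and Sobolev's inequality this gives, with $C$ independent of time,
\[
|\dot\alpha|\le2N|\ev{V_{12}\,p}|+2g\big\||\phi|^2\Psi\big\|
\le C\|\phi\|_\infty\big(1+\|\phi\|_3\|\nabla_1\Psi\|\big)\le C\|\phi\|_\infty .
\]
Thus $\sup_{t\ge0}\alpha\le\sup_{t\le T}\alpha+C\int_T^\infty\|\phi_s\|_\infty\,ds$. Let $N\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{remark}\label{rate}
Each $o(1)$ term in this note is bounded by a negative power of $N$ times a polynomial in $\sup_t\|\eta\|_{H^2}+\int_0^T\|\dot\eta\|\,ds\le C/\kappa$. Taking for $\kappa$ a small negative power of $N$ replaces $\sqrt\kappa+o(1)$ in \eqref{final} by $CN^{-c}$ with some $c>0$.
\end{remark}

\begin{remark}\label{noKT}
The endpoint estimate \eqref{strichartz} is only a convenience. For $2\le r<6$, the dispersive estimate, the $TT^*$ argument and Young's inequality bound $e^{it\Delta}:L^2\to L^2([0,T];L^r)$ by $C(6-r)^{-1/2}$. Choose $6-r=1/|\log\kappa|$ and interpolate with $\|\eta\|_\infty\le C/\kappa$. This gives $\int_0^T\|\eta\|_6\,ds\le C|\log\kappa|^{1/2}$, which suffices because $\sqrt\kappa\exp(C|\log\kappa|^{1/2})\to0$.
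\end{remark}

\subsection{The scattering state}

\begin{lemma}\label{scatt}
\begin{enumerate}
\item For all $y\in\R^3$ and $\psi\in H^1(\R^3)$,
\begin{equation}\label{ball}
\int_{B_{R/N}(y)}\Big(\frac1{8n_1}|\nabla\psi|^2+\frac12\big(\tfrac12V_N^+-V_N^-\big)(x-y)\,|\psi|^2\Big)dx\ge0 .
\end{equation}
\item The scattering state $f$ exists, and $f$ and $\nabla f$ are bounded. Moreover $f=1-a/|x|$ for $|x|\ge R$, and $a\ge0$.
\item We have $U\in C_c^\infty(B_1(0))$, $\int U=g$, $|w|\le C$, $|\nabla w|\le CN$ and
\begin{equation}\label{weq}
2\Delta w+V_N(1-w)=N^{-1}U_\ell .
\end{equation}
\item For every $Y$ with $\theta_1=0$ we have $2\Delta_1S+\cV(1-S)=\cU$. Uniformly in such $Y$, with norms taken in $x_1$,
\[
\|S\|_\infty+\|\nabla_1S\|_2\le C,\qquad \|S\|_2+\|S\|_3+\|\nabla_1S\|_{3/2}=o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By homogeneity and density, \eqref{assb} holds for all radial $H^1$ functions. For a smooth $\psi$, apply it to $x\mapsto\psi(|x|e)$ and average over unit vectors $e$. This proves \eqref{assb} for all $\psi\in H^1$. Divide by $8n_1$, rescale and translate.

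(b) Let $u\neq0$ be a real solution of $u''=\frac12Vu$ with $u(0)=0$, and put $f(x)=u(|x|)/|x|$. Then $f$ and $\nabla f$ are bounded, and $f=c-d/|x|$ for $|x|\ge R$. Integration by parts and (a), with $N=1$, give
\[
4\pi cd=\int|\nabla f|^2+\tfrac12Vf^2\ge\tfrac78\int|\nabla f|^2 .
\]
So $c=0$ would force $f=0$. Normalize $c=1$. Then $d\ge0$, and $d=a$ by Gauss' theorem.

(c) The function $(\zeta-1)/|x|$ vanishes near $0$ and equals $-1/|x|$ outside the support of $\zeta$. This gives the claims on $U$. For $|x|<\ell/2$ both sides of \eqref{weq} vanish. For $|x|>R/N$ we have $V_N=0$ and $w=a\zeta(x/\ell)/(N|x|)$, so \eqref{weq} is the definition of $U$. By (b), $|w|\le C$ and $|\nabla w|\le CN(1+N|x|)^{-2}$. In particular $\|\nabla w\|^2\le C/N$.

(d) The balls $B_\ell(x_j)$, $j\ge2$, are disjoint, so the identity and the first bound follow from (c). The second bound follows by H\"older's inequality, since these balls have total volume at most $CN\ell^3=o(1)$.
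\end{proof}

\subsection{Nonnegativity of the Hamiltonian}

Shrink the tiling that defines $n_1$ by the factor $N$, so that its cubes have diameter $r_1/N$. Let $m_j$ be the number of particles other than $j$ in the cube containing $x_j$. By Assumption \ref{ass}(a),
\begin{equation}\label{core}
N^2\lambda^+m_j\le\sum_{i\ne j}V^+_{ij}.
\end{equation}
A cube contains at most $m+1$ particles $i$ with $m_i\le m$. Hence:
\begin{equation}\label{count}
\begin{gathered}
\text{a ball that meets at most $\nu$ cubes contains}\\
\text{at most $\nu(m+1)$ particles $i$ with $m_i\le m$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{stable}
Let either $\vartheta_i=1$ for all $i$, or $\vartheta_i=\theta_i$ for all $i$. Then, as quadratic forms,
\[
\sum_{i=1}^N\vartheta_i\Big(-\frac18\Delta_i+\frac12\sum_{j\ne i}\big(\tfrac78V^+_{ij}-V^-_{ij}\big)\Big)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $G_i$ be the set of those $j\ne i$ that are alone in their cube once particle $i$ is removed. This set does not depend on $x_i$, and no point lies in more than $n_1$ of the balls $B_{R/N}(x_j)$, $j\in G_i$. Summing \eqref{ball} over these balls gives
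\begin{equation}\label{good}
-\frac18\Delta_i+\frac12\sum_{j\in G_i}\big(\tfrac12V^+_{ij}-V^-_{ij}\big)\ge0
\end{equation}
for every fixed position of the other particles.

Call an ordered pair $(i,j)$ of distinct indices \emph{bad} if $j\notin G_i$ and $|x_i-x_j|<R/N$. The bad pairs carry all the attraction that is missing from \eqref{good}. Let $I$ be the set of second entries of bad pairs. Every $j\in I$ has $m_j\ge1$, and every $i$ with $m_i\ge2$ belongs to $I$.

By \eqref{count}, a given $j\in I$ occurs in at most $n_1(m_j+1)\le2n_1m_j$ bad pairs $(i,j)$ with $m_i\le m_j$. In a bad pair with $m_i>m_j$ we have $i\in I$, and by \eqref{count} a given $i$ occurs in at most $n_1m_i$ such pairs. So there are at most $3n_1\sum_{j\in I}m_j$ bad pairs.

Each $j\in I$ has two other particles within distance $R/N<2\ell$. Hence $\theta_i=1$ for every $i\ne j$. With \eqref{core} and $\lambda^+\ge8n_1\lambda^-$ we obtain
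\begin{equation}\label{bad}
\sum_{(i,j)\text{ bad}}V^-_{ij}\le3n_1\lambda^-N^2\sum_{j\in I}m_j\le\frac38\sum_{i\ne j}\theta_iV^+_{ij}.
\end{equation}
Multiply \eqref{good} by $\vartheta_i$, sum over $i$, and use \eqref{bad} together with $\theta_i\le\vartheta_i\le1$.
\end{proof}

Put $K=-\Delta_1+\frac12\cV$, so that $\cE(\Psi)=\ev{K}+\ev{A}$. As $\Psi$ is symmetric, Lemma \ref{stable} yields
\begin{equation}\label{Kbounds}
\ev{K}\ge\frac78\|\nabla_1\Psi\|^2+\frac{N-1}{16}\ev{V^+_{12}},\qquad \ev{\theta_1K}\ge0 .
\end{equation}

\subsection{Proof of conditions \eqref{c1} and \eqref{c2}}\label{secapriori}

Since $\frac d{dt}\cE(\Psi)=\ev{\dot A}$, we have
\[
\ev{K}\le\cE(\Psi_0)+\|A_0\|_\infty+2\int_0^t\|\dot A_s\|_\infty\,ds .
\]
So \eqref{Kbounds} bounds $\|\nabla_1\Psi\|$ and $N\ev{V_{12}^+}$. The inequality $\ev{K}\ge0$ then bounds $N\ev{V^-_{12}}$. This proves \eqref{c1}.

\begin{lemma}\label{rare}
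The quantity $\varepsilon:=N\|\chi_{12}\Psi\|$ satisfies $\varepsilon\le CN^{-2/27}$.
\end{lemma}

\begin{proof}
A ball of radius $2\ell$ meets at most $\nu=C(N\ell)^3$ cubes. Let $\tau_j=\max_{i\ne j}\chi_{ij}$. Count each close pair from a member with the larger value of $m$. By \eqref{count},
\[
\sum_{i<j}\chi_{ij}\le\nu\sum_j\tau_j(m_j+1)\le\nu\sum_j(m_j+\tau_j).
\]
By \eqref{core} and \eqref{c1}, $\ev{m_1}\le CN^{-2}$. For fixed $Y$ the support of $\tau_1$ has volume at most $CN\ell^3$, so the inequalities of H\"older and Sobolev give $\ev{\tau_1}\le C(N\ell^3)^{2/3}$. Therefore
\[
\varepsilon^2\le C(N\ell)^3N\big(N^{-2}+(N\ell^3)^{2/3}\big)\le CN^{-4/27}.\qedhere
\]
\end{proof}

A union bound gives $\|\theta_1\Psi\|\le\varepsilon$. Since $\theta_1$ commutes with $q$ and $\nabla_1$, both $\theta_1\Psi$ and $\theta_1q\Psi$ are negligible. By Lemma \ref{scatt}(d), so is $(1-\theta_1)Sp\Psi$. This proves \eqref{c2}, because $q\Psi-v=\theta_1q\Psi-(1-\theta_1)Sp\Psi$.

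\subsection{Proof of condition \eqref{c3}}

Write $\Gamma=\Gamma_\eta$. We have $\frac d{dt}\ev{S\Gamma}=\ev{S\dot\Gamma}+i\ev{[H,S\Gamma]}$, and \eqref{weq} gives
\begin{align*}
[H,S\Gamma]=(\cV-\cU)\Gamma&+S\big([-\Delta+A,\Gamma]-\Gamma\cV\big)+\sum_{\substack{j,k\ge2\\ j\ne k}}V_{1j}w_{1k}\Gamma\\
&-2\sum_{j\ge2}(\nabla w)(x_1-x_j)\cdot(\nabla_1-\nabla_j)\Gamma .
\end{align*}
Since $|w_{12}|\le C\chi_{12}$, we have $\|S\Psi\|\le C\varepsilon$. Thus $\ev{S\Gamma}$ and $\int_0^t\ev{S\dot\Gamma}\,ds$ are $o(1)$. It remains to bound the expectations of the last three terms.

The operator $[-\Delta+A,\Gamma]$ has norm $O(1)$. By \eqref{c1} and \eqref{Vb}, $\|\Gamma\cV\Psi\|\le N\|\Gamma V_{12}\Psi\|=O(1)$. So the first term contributes $O(\varepsilon)$.

In the second term, $|V_{12}w_{13}|\le C|V_{12}|\chi_{23}$, and $\chi_{23}$ commutes with $\Gamma$. Its contribution is at most
\[
CN^2\,\big\||V_{12}|^{1/2}\Psi\big\|\;\big\||V_{12}|^{1/2}\Gamma\big\|\;\|\chi_{23}\Psi\|=O(\varepsilon).
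\]

For the third term we use $|\nabla w|\le CN$ and Hardy's inequality in the form $\|\chi_{12}\Theta\|\le4\ell\|\nabla_1\Theta\|$. Its contribution is at most
\[
CN^2\,\|\chi_{12}\Psi\|\;\ell\,\big\|\nabla_1\otimes(\nabla_1-\nabla_2)\Gamma\Psi\big\|=O(N\ell\,\varepsilon)=O(N^{-1/27}).
\]
Integration in time proves \eqref{c3}.

\subsection{Proof of condition \eqref{c4}}

\begin{lemma}\label{fluct}
Let $b=|\eta\rangle\langle\xi|$ with $\eta,\xi\in H^2$, and let $\sigma^2=\ev{\,\|Z(\cdot,Y)\eta\|_{H^{-1}}^2}$. Then:
\begin{enumerate}
\item $\ev{\Theta,\cU b\Psi}=o(1)$ for every negligible $\Theta$.
\item $\sigma^2\le C\sqrt D\,\big(\|\eta\|^2\|v\|+\|\eta^2v\|\big)+o(1)$.
\item $|\ev{qZb}|+\big|\ev{pZb}-g\langle\xi,\phi\rangle\,\delta[\bar\phi\eta]\big|\le C\|\xi\|\sqrt D\,\sigma+o(1)$.
\end{enumerate}
\end{lemma}

By Sobolev's inequality, $\|\eta^2v\|\le C\|\eta\|_6^2\sqrt D$. Hence (b) and (c) imply \eqref{c4}.

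\begin{proof}
We use two facts. First, $b\Psi=\eta(x_1)\Xi(Y)$ with $|\Xi(Y)|\le\|\xi\|\,\|\Psi(\cdot,Y)\|$. Second, $U_\ell$ is bounded by $C\ell^{-3}$ and supported in $B_\ell(0)$, so that for $s=1,2$
\begin{equation}\label{kernel}
\iint\frac{|U_\ell(x-y)|\,|U_\ell(x'-y')|}{|x-x'|^s}\,dx\,dx'\le\frac{C}{(\ell+|y-y'|)^s}.
\end{equation}

(a) The kernel $e^{-\mu|x|}/(4\pi|x|)$ of $(\mu^2-\Delta)^{-1}$ is bounded both by $|x|^{-1}$ and by $\mu^{-1}|x|^{-2}$. Apply the Cauchy--Schwarz inequality and expand both factors $\cU$. Using \eqref{kernel} with $s=1$ for the diagonal terms and $s=2$ for the others, we get
\begin{align*}
|\ev{\Theta,\cU b\Psi}|^2&\le\big(\mu^2\|\Theta\|^2+\|\nabla_1\Theta\|^2\big)\,\ev{\cU b\Psi,(\mu^2-\Delta_1)^{-1}\cU b\Psi}\\
&\le\big(\mu^2\|\Theta\|^2+C\big)\;O\Big(\frac1{N\ell}+\frac1\mu\ev{|x_2-x_3|^{-2}}\Big).
\end{align*}
The last expectation is bounded by Hardy's inequality and \eqref{c1}. Choose $\mu=1/\|\Theta\|$.

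(b) Define the $H^{-1}$-valued function $z(y)=\eta\,U_\ell(\cdot-y)$, and let $z_j=z(x_j)$. Its mean
\[
z_*=\int z(y)|\phi(y)|^2dy=\eta\,(U_\ell*|\phi|^2)
\]
has norm at most $C\|\eta\|$ and differs from $g|\phi|^2\eta$ by $o(1)$. Hence, with norms taken in $L^2(\R^{3N};H^{-1})$,
\[
\sigma=\Big\|\frac1N\sum_{j\ge2}(z_j-z_*)\Psi\Big\|+o(1).
\]
Since $p_jz_jp_j=z_*p_j$, we have
\[
z_j-z_*=z_jq_j+q_jz_jp_j-z_*q_j .
\]
The last term contributes at most $C\|\eta\|\sqrt\alpha=C\|\eta\|\|v\|+o(1)$ to $\sigma$.

For each of the other two terms we square the norm of the sum. Let $k(y,y')=\langle z(y),z(y')\rangle_{H^{-1}}$ and $\tilde\eta(y)=\sup_{B_\ell(y)}|\eta|=|\eta(y)|+o(1)$. By \eqref{kernel},
\[
|k(y,y')|\le\frac{C\,\tilde\eta(y)\,\tilde\eta(y')}{\ell+|y-y'|}.
\]
So the diagonal terms add up to $O(1/(N\ell))=o(1)$. By symmetry, the off-diagonal terms add up to at most
\[
|\ev{q_2\Psi,k(x_2,x_3)q_3\Psi}|\qquad\text{and}\qquad|\ev{p_2q_3\Psi,k(x_2,x_3)p_3q_2\Psi}| ,
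\]
respectively. By the Cauchy--Schwarz inequality and symmetry, these are bounded by
\[
C\,\big\||x_1-x_2|^{-1/2}\,\tilde\eta(x_1)\,Pq_1\Psi\big\|^2,\qquad\text{with } P=1\ \text{ or }\ P=p_2 .
\]
Now $P$ commutes with $\nabla_1$ and $\tilde\eta(x_1)$. So, for any $\Theta$, Hardy's inequality gives
\[
\big\||x_1-x_2|^{-1/2}\tilde\eta P\Theta\big\|^2\le\big\||x_1-x_2|^{-1}P\Theta\big\|\,\|\tilde\eta^2P\Theta\|\le2\|\nabla_1\Theta\|\,\|\tilde\eta^2\Theta\| .
\]
For $\Theta=q\Psi-v$ this is $o(1)$ by \eqref{c2}. For $\Theta=v$ it is at most $2\sqrt D\,\|\eta^2v\|+o(1)$. This proves (b), and in particular $\sigma=O(1)$.

(c) By (a) and \eqref{c2}, $\ev{qZb}=\ev{v,Zb\Psi}+o(1)$. The duality of $H^1$ and $H^{-1}$ in $x_1$ gives $|\ev{v,Zb\Psi}|\le\|\xi\|\sqrt D\,\sigma$.

Next let $u(Y)=\langle\phi,Z(\cdot,Y)\eta\rangle$, so that $\|u\Psi\|\le\|\phi\|_{H^1}\sigma$. We have
\[
pZb=u\,|\phi\rangle\langle\xi|=\langle\xi,\phi\rangle\,u+u\,\big(|\phi\rangle\langle\xi|-\langle\xi,\phi\rangle\big)q .
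\]
The expectation of the last term is at most $C\|\xi\|\sigma\sqrt\alpha$ in modulus, and $\sqrt\alpha\le\sqrt D+o(1)$. Finally, $U_\ell*(\bar\phi\eta)\to g\bar\phi\eta$ uniformly, so
\[
\ev{u}=\frac{N-1}N\ev{U_\ell*(\bar\phi\eta)}-g\langle\phi,|\phi|^2\eta\rangle=g\,\delta[\bar\phi\eta]+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of condition \eqref{c5}}

Let $\Psi'=(1-\theta_1)\Psi$ and $\Phi=(1-S)p\Psi'$, so that $v=\Psi'-\Phi$. By \eqref{Kbounds} we may discard the configurations with $\theta_1=1$. Completing the square, we get
\[
\cE(\Psi)-\ev{A}\ge\ev{\Psi',K\Psi'}=\ev{v,Kv}+\Re\ev{\Psi'+v,K\Phi}.
\]
Where $\theta_1=0$ the balls $B_{R/N}(x_j)$, $j\ge2$, are disjoint. So \eqref{ball} gives $\ev{v,Kv}\ge\frac78\|\nabla_1v\|^2$.

By the identity in Lemma \ref{scatt}(d),
\[
K\Phi=\big(-\Delta_1+\tfrac12\cU\big)p\Psi'+\big(S\Delta_1+2\nabla_1S\cdot\nabla_1\big)p\Psi' .
\]
The second term contributes $o(1)$. Indeed, $\|\nabla_1(\Psi'+v)\|\le C$, so by Sobolev's inequality it suffices to note that, for $\theta_1=0$,
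\[
\|S\Delta\phi+2\nabla_1S\cdot\nabla\phi\|_{6/5}\le\|S\|_3\|\Delta\phi\|+2\|\nabla_1S\|_{3/2}\|\nabla\phi\|_6=o(1).
\]
In the first term we may replace $p\Psi'$ by $p\Psi$, because $\Psi'+v$ vanishes where $\theta_1=1$. Moreover, $\Psi'+v$ differs from $(p+2q)\Psi$ by the negligible vector $\theta_1\Psi+(q\Psi-v)$, which can be dropped by Lemma \ref{fluct}(a). Put $h'=h-\frac g2|\phi|^2$, so that $-\Delta_1+\frac12\cU=h'-A+\frac12Z$. We arrive at
\begin{align*}
\cE(\Psi)\ge{}&\tfrac78\|\nabla_1v\|^2+\ev{qAq}+\Re\ev{(p+2q)h'p}\\
&+\tfrac12\Re\ev{(p+2q)Zp}-o(1).
\end{align*}

The second term is at least $-C\alpha$. Since $p+2q=2-p$ and $\langle\phi,h'\phi\rangle=\cE^{GP}(\phi)$, the third equals
\[
\beta(h'\phi)+(1+\alpha)\,\cE^{GP}(\phi).
\]
For the fourth we apply Lemma \ref{fluct} with $\eta=\xi=\phi$. As $\phi$ is bounded, $\sigma^2\le C\sqrt D\,\|v\|+o(1)$. Using also \eqref{quad} with $F=\frac g2|\phi|^2$, we see that this term is at least
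\[
\beta\big(\tfrac g2|\phi|^2\phi\big)-C\alpha-CD^{3/4}\|v\|^{1/2}-o(1).
\]
Add these bounds and recall that $\|v\|^2=\alpha+o(1)$. By Young's inequality,
\begin{align*}
\cE(\Psi)-\cE^{GP}(\phi)-\beta(h\phi)&\ge\tfrac78D-C\alpha-CD^{3/4}\alpha^{1/4}-o(1)\\
&\ge\tfrac12D-2\Lambda\alpha-o(1)
\end{align*}
for a sufficiently large constant $\Lambda$. Since $\beta(\Lambda\phi)=-2\Lambda\alpha$, this is \eqref{c5}. The proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BOS} N. Benedikter, G. de Oliveira and B. Schlein, \emph{Quantitative derivation of the Gross--Pitaevskii equation}, Comm. Pure Appl. Math. 68 (2015), 1399--1482.

\bibitem{BK} C. Brennecke and W. Kroschinsky, \emph{Derivation of the Gross--Pitaevskii dynamics through renormalized excitation number operators}, arXiv:2407.10650.

\bibitem{BS} C. Brennecke and B. Schlein, \emph{Gross--Pitaevskii dynamics for Bose--Einstein condensates}, Anal. PDE 12 (2019), 1513--1596.

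\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{Dyson} F. J. Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. 106 (1957), 20--26.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein and H.-T. Yau, \emph{Derivation of the Gross--Pitaevskii equation for the dynamics of Bose--Einstein condensate}, Ann. of Math. 172 (2010), 291--370; \emph{Rigorous derivation of the Gross--Pitaevskii equation with a large interaction potential}, J. Amer. Math. Soc. 22 (2009), 1099--1156.

\bibitem{JP} M. Jeblick and P. Pickl, \emph{Derivation of the time dependent Gross--Pitaevskii equation for a class of non purely positive potentials}, arXiv:1801.04799.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{Lee} J. O. Lee, \emph{Ground state energy of dilute Bose gas in small negative potential case}, J. Stat. Phys. 134 (2009), 1--18.

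\bibitem{P} P. Pickl, \emph{Derivation of the time dependent Gross--Pitaevskii equation with external fields}, Rev. Math. Phys. 27 (2015), 1550003.

\bibitem{Serfaty} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, Duke Math. J. 169 (2020), 2887--2935.

\bibitem{TV} A. Triay and F. L. A. Visconti, \emph{Derivation of the 3D quintic Gross--Pitaevskii equation}, arXiv:2602.06481.

\bibitem{Yin} J. Yin, \emph{The ground state energy of dilute Bose gas in potentials with positive scattering length}, Comm. Math. Phys. 295 (2010), 1--27.

\end{thebibliography}

\end{document}
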